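# NODES OF THE RUNNING BFKL POMERON: THE EXACT COUNT, THE ACCUMULATION POINTS AND THE DECOUPLING LAW FOR CHARM

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nodal properties of running BFKL eigenfunctions are known from numerical and quasi-classical work. We prove them for the full leading-order kernel with an infrared cutoff. For every smooth asymptotically free coupling, however strong, the poles are nondegenerate and the $n$-th eigenfunction has exactly $n$ nodes. For logarithmic running, the nodes converge at the rate $1/n$ to explicit points that do not depend on the coupling. The charm structure function of the $n$-th pole behaves as an integer power of its intercept. This power is positive at an infinite, coupling-independent set of photon virtualities. At no virtuality do infinitely many poles decouple exactly.

## 1. Introduction

With the coupling taken at the size of the parent dipole, the dipole cross section evolves in $\xi=\log(x_0/x)$ according to

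$$
\frac{\partial\sigma(r)}{\partial\xi}=\frac{\bar\alpha(r)}{2\pi}\int d^2\rho_1\,\frac{r^2}{\rho_1^2\rho_2^2}\,[\sigma(\rho_1)+\sigma(\rho_2)-\sigma(r)],\tag{1}
$$

where $\vec\rho_2=\vec r-\vec\rho_1$ and $\bar\alpha=N_c\alpha_S/\pi$. We model confinement by a maximal size: (1) holds for $r<R$, and $\sigma=0$ for $r>R$. Put $t=\log(R^2/r^2)$, $\sigma=e^{-t/2}f(t)$ and $w=1/\bar\alpha$. A Regge pole at $j=1+\Delta$ is a normalizable solution of

$$
\chi f=\Delta\,w f\quad(t>0),\qquad f=0\quad(t<0),\tag{2}
$$

where $\chi$ multiplies $e^{i\nu t}$ by $\chi(\nu)=2\psi(1)-2\,\mathrm{Re}\,\psi(\tfrac12+i\nu)$. The momentum-space equation with a cutoff has the same form. We assume that $w$ is smooth on $[0,\infty)$ and that $c_1(1+t)\le w\le c_2(1+t)$ with $c_1>0$. The coupling need not be small or monotone.

Lipatov [1] found the sequence of poles, with $\Delta_n\propto1/n$, quasi-classically. Zoller [2], building on numerical solutions with Nikolaev and Zakharov [3], observed that $\sigma_n$ has $n$ nodes and that the first nodes cluster near $0.1$ fm. He concluded that subleading poles decouple from charm production, an idea developed in [4]. Later studies of the eigenfunctions are quasi-classical, with the infrared phase as an input [5], or numerical [6].

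Sturm's theory applies to the diffusion and collinear approximations [7], which are second-order differential equations. It can fail for nonlocal operators: the second eigenfunction of the half-Laplacian with a potential may change sign more than once [8]. Zhang [9] recently obtained the exact count for the fractional Laplacian on an interval, without a potential. We know of no such result for the full BFKL kernel.

We prove three statements.

**(A)** *The positive spectrum of (2) is an infinite sequence of nondegenerate poles $\Delta_0>\Delta_1>\dots\to0$. For every $n$, the cross section $\sigma_n$ has exactly $n$ zeros in $0<r<R$, all simple. This needs only that $w$ be smooth and positive and tend to infinity.*

**(B)** *One can always normalize by $\int\sigma_n\,dr^2/r^2=1$. Then $\sigma_n=\sigma_*+O(\Delta_n)$ locally uniformly, with an explicit $\sigma_*$ independent of the coupling. For fixed $k$, the $k$-th node counted from $R$ lies at $r_k^*+O(1/n)$, where $r_k^*$ is the $k$-th zero of $\sigma_*$. The first is $r_1^*\simeq0.15R$.*

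**(C)** *Let $F_2^{(n)}(Q^2)$ be the charm structure function of $\sigma_n$. For every $Q^2>0$ there are an integer $p\ge0$ and a number $a\ne0$ such that*

$$
F_2^{(n)}(Q^2)=a\,\Delta_n^{\,p}\,[1+O(\Delta_n)].
$$

*The virtualities with $p\ge1$ form an infinite discrete set that depends only on $R$ and $m_c$. The leading term $F_2^{(0)}$ is positive at all $Q^2$.*

The kernel used in [2–4] differs from (1): it has Yukawa screening and takes the coupling at the shortest distance. Our proofs cover neither that kernel nor the next-to-leading one. Decimal constants below are evaluated by hand from the displayed formulas.

## 2. Dividing out a node: double zeros are impossible

With $\chi_0=4\log2$ and $a_k=k+\frac12$, the kernel has the standard representations

$$
\chi(\nu)=\chi_0-\varphi(\nu^2),\qquad \varphi(z)=\sum_{k\ge0}\frac{2z}{a_k(a_k^2+z)},\tag{3}
$$

$$
\chi f(t)=\chi_0f(t)+\int_{-\infty}^{\infty}\frac{f(t')-f(t)}{2\sinh(|t-t'|/2)}\,dt'.\tag{4}
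$$

Let $C$ be its collinear part, with kernel $e^{-|t-t'|/2}$ and symbol $1/(\nu^2+\frac14)$. Then

$$
\chi=C-M,\qquad M(\nu)=2\,\mathrm{Re}\,\psi(\tfrac32+i\nu)-2\psi(1)\ \ge\ \mu\equiv4-\chi_0 .\tag{5}
$$

The argument rests on the fact that $\mu=1.227\ldots>1$.

Call $W$ *admissible* if it is smooth and positive on $[0,\infty)$ and tends to infinity. Norms and scalar products are those of $L^2(dt)$, and $c$ denotes various positive constants.

We define $W-\chi$ by its quadratic form on the space $\mathcal D$ of functions that vanish for $t<0$ and have $\langle f,(M+W)f\rangle<\infty$. Smooth functions with compact support in $t>0$ are dense in $\mathcal D$ (truncate, shift to the right, and mollify). Multiplication by a bounded Lipschitz function preserves $\mathcal D$. Since $M(\nu)$ and $W(t)$ both tend to infinity, Rellich's criterion gives a discrete spectrum $e_0(W)\le e_1(W)\le\dots\to\infty$.

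We need interior regularity for the family

$$
P_\varepsilon(\nu)=\sum_{k\ge0}\frac{2\nu^2}{a_k(a_k^2+\varepsilon^2\nu^2)},\qquad0\le\varepsilon\le1,
$$

which lies between $P_1=\chi_0-\chi$ and $P_0=14\zeta(3)\nu^2$. Termwise differentiation gives $|\partial_\nu^jP_\varepsilon|\le c(j)(1+|\nu|)^{-j}(1+P_\varepsilon)$. Also $P_\varepsilon\to\infty$ as $|\nu|\to\infty$, uniformly in $\varepsilon$. The hypoelliptic parametrix construction [10] therefore applies to $P_\varepsilon+V$ for smooth $V$. If $u\in L^2(\mathbb R)$ and $(P_\varepsilon+V)u=h$ on an open interval where $h$ is smooth, then $u$ is smooth there, and

$$
\|u\|_{C^2(K)}\le c\,\big(\|u\|+\|h\|_{C^3(K')}\big)\tag{6}
$$

for compact subintervals $K\subset\mathrm{int}\,K'$. The constant is uniform in $\varepsilon$ and for $V$ bounded in $C^\infty(K')$. Adding a fixed Fourier multiplier of order zero does not affect this.

Now let $W$ be admissible and let $f\in\mathcal D$ be a real nonzero solution of $\chi f=Wf$ on $t>0$. Fix $\tau$ and, in this section, write $x=t-\tau$. Any linear combination $S$ of $1$, $e^x$ and $e^{-x}$ obeys

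$$
\frac{S(y)-S(x)}{2\sinh(|x-y|/2)}=\mathrm{sgn}(y-x)\,S'\Big(\frac{x+y}2\Big).
$$

Substitute $f=Sg$ into (4). Replace $\mathrm{sgn}(y-x)$ by $\mathrm{sgn}\,y$, and correct for the interval between $0$ and $x$. The equation becomes

$$
(W+M-C+T)\,g=Y/S,\tag{7}
$$

where

$$
Tg(x)=\frac2{S(x)}\int_0^xS'\Big(\frac{x+y}2\Big)g(y)\,dy,\qquad 
Y(x)=\int\mathrm{sgn}(y)\,S'\Big(\frac{x+y}2\Big)g(y)\,dy .
$$

Suppose $f$ vanishes at $\tau>0$. We take $S=e^x-1$ or $S=1-e^{-x}$. If also $f'(\tau)=0$, we may take $S=\cosh x-1$. In each case $g$ is smooth on $t>0$, $g\in\mathcal D$ and $Tg\in L^2$.

The left side of (7) is bounded near $x=0$, so $Y$ vanishes there at least to the order of $S$. In the first two cases $Y$ is a multiple of one exponential, and in the third it is a combination of $e^{\pm x/2}$. Hence $Y\equiv0$, and

$$
\langle g,(W+M-C+T)g\rangle=0.\tag{8}
$$

For $x>0$ put $g_\pm(x)=g(\pm x)$ and $\eta_\pm=\int_0^\infty e^{-x/2}g_\pm\,dx$, so that $|\eta_\pm|\le\|g_\pm\|$. Then

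$$
\langle g,Cg\rangle=\langle g_+,Cg_+\rangle+\langle g_-,Cg_-\rangle+2\eta_+\eta_- .
$$

The operator $T$ does not connect the two sides of the node:

$$
\langle g,Tg\rangle=\langle g_+,k_+g_+\rangle+\langle g_-,k_-g_-\rangle .
$$

For the three choices of $S$, the pair $(k_+,k_-)$ is respectively $(k_1,k_2)$, $(k_2,k_1)$ and $(k_3,k_3)$. These symmetric kernels are given for $x\ge y>0$ by

$$
\begin{aligned}
k_1&=\frac{e^{(x+y)/2}}{e^x-1}=e^{-(x-y)/2}+\frac{e^{x/2}e^{y/2}}{e^x(e^x-1)},\\
k_2&=\frac{e^{-(x+y)/2}}{1-e^{-x}}=e^{-(x+y)/2}+\frac{e^{-x/2}e^{-y/2}}{e^x-1},\\
k_3&=\frac{\sinh\frac{x+y}2}{\cosh x-1}=k_1+\sinh\frac x2\,\sinh\frac y2\;\frac{e^{-x/2}}{2\sinh^3\frac x2}.
\end{aligned}
$$

The integrals converge absolutely, since the kernels are $O(1/x)$ for $x\le1$ and $O(e^{-(x-y)/2})$ for $x\ge1$.

The last term in each line has the form $a(x)a(y)\,b(\max\{x,y\})$, with $b$ decreasing to zero. Such a kernel is positive, because its quadratic form on a function $u$ is

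$$
\int_0^\infty(-b'(s))\Big(\int_0^sa\,u\,dx\Big)^2ds .
$$

Thus $k_3\ge k_1\ge C$ as quadratic forms, and $\langle g_\pm,k_2g_\pm\rangle\ge\eta_\pm^2$.

At a double zero, (5) and (8) now give

$$
0\ \ge\ \mu\|g\|^2-2\eta_+\eta_-\ \ge\ (\mu-1)\|g\|^2,
$$

which is impossible. **Every zero of $f$ is simple.**

The choice $S=e^x-1$ restricts where a zero can lie. Since $\eta_-^2-2\eta_+\eta_-\ge-\eta_+^2$, Eq. (8) gives

$$
0\ \ge\ (\mu-1)\|g_+\|^2+\langle g_-,(W+\mu-C)g_-\rangle ,
$$

where $W$ is evaluated at $t=\tau-x$. The last form is positive definite if $W\ge\chi_0$ for all $t<\tau$, because $C(\nu)<4$ for $\nu\neq0$. It is also positive definite if $\tau\le\mu$, because $C\le\tau$ on an interval of length $\tau$. The choice $S=1-e^{-x}$ gives the mirror inequality. Every zero therefore satisfies

$$
\tau>\mu,\qquad\inf_{0<t<\tau}W<\chi_0,\qquad\inf_{t>\tau}W<\chi_0 .\tag{9}
$$

In particular, all nodes lie between the outermost classical turning points.

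Finally, take $\tau=0$ and $S=e^t$ in (7). For $g=e^{-t}f$ we obtain

$$
(L+W)\,g=B\,e^{-t/2},\qquad B=\int_0^\infty e^{-t/2}f\,dt=\int\sigma\,\frac{dr^2}{r^2}.\tag{10}
$$

Here $L=M+A$, and $A=T-C$ has the antisymmetric kernel $\mathrm{sgn}(t-t')\,e^{-|t-t'|/2}$. Hence $\mathrm{Re}\,\langle g,Lg\rangle\ge\mu\|g\|^2$, and $B=0$ forces $f=0$. Two independent solutions would have a combination with $B=0$. So **every level is nondegenerate**, and we may normalize by $B=1$.

## 3. The $n$-th pole has exactly $n$ nodes

Nodes can neither merge nor escape, so we can count them by the classical device of deforming the problem to a known one.

The deformation needs the following continuity property. Let $\varepsilon_j\to\varepsilon$, and let $V_j\to V$ smoothly on compact sets, with all $V_j$ above a fixed continuous function that tends to infinity. Then each eigenvalue of $P_{\varepsilon_j}+V_j$ on the half-line converges to that of $P_\varepsilon+V$.

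Indeed, smooth compactly supported trial functions give the upper bound in the min–max principle. Functions of bounded norm and energy form a precompact set in $L^2$, and Fatou's lemma gives the lower bound. If the limiting eigenvalue is simple, the same compactness shows that the normalized eigenfunctions converge in $L^2$, up to sign. By (6) they also converge in $C^1$ on compact subsets of the open half-line.

For admissible $W$, the function $\lambda\mapsto e_n(\lambda W)$ is continuous and strictly increasing. It tends to $+\infty$ as $\lambda\to\infty$. Wide trial functions show that it tends to $-\chi_0$ as $\lambda\to0$. It thus has exactly one root, and for $W=w$ this root is $\Delta_n$. The $\Delta_n$ are distinct by nondegeneracy. They tend to zero because $e_n(\lambda w)\to\infty$ at fixed $\lambda$.

Let $\mathcal W_n$ be the set of admissible $W$ with $e_n(W)=0$. Any two members $W_0,W_1$ are joined within $\mathcal W_n$ by the path

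$$
\lambda_s\,[(1-s)W_0+sW_1],\qquad0\le s\le1,
$$

where the root $\lambda_s$ is continuous in $s$. By (9), the zeros stay in a fixed compact subinterval of $t>0$ along the path. They are simple, and the eigenfunction varies continuously in $C^1$ near that subinterval. Their number is therefore the same for all members of $\mathcal W_n$.

It remains to count the zeros for one member. Put $V(y)=(y-y_0)^2$, and let $E(\varepsilon)$ be the eigenvalue number $n$ of $P_\varepsilon+V$ on $y>0$. At $\varepsilon=0$ this is a harmonic oscillator with a Dirichlet wall, and the eigenfunction has $n$ simple zeros by Sturm's theorem. Since $E(0)$ does not increase with $y_0$, we can fix $y_0>0$ with $y_0^2>E(0)+1$. Set

$$
W(t)=\chi_0+\varepsilon^2\,[V(\varepsilon t)-E(\varepsilon)].
$$

In the variable $y=\varepsilon t$ we have $W-\chi=\varepsilon^2[P_\varepsilon+V-E(\varepsilon)]$. Hence $W\in\mathcal W_n$ for small $\varepsilon>0$.

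By (9), the zeros lie in $|y-y_0|^2\le E(0)+1$, a fixed compact subinterval of $y>0$. The oscillator's $n$ zeros lie in its interior. Convergence in $C^1$ then gives exactly $n$ zeros for small $\varepsilon$. Since $\Delta_nw\in\mathcal W_n$, this proves (A).

The proof also allows a softer infrared regulator. One may replace $\chi$ by $\chi-U(t)$, with any smooth absorptive potential $U\ge0$ of bounded support, because $U+\Delta w$ is admissible.

For later use we confirm Lipatov's order of magnitude,

$$
\frac1{c_2(10n+11)}\le\Delta_n\le\frac{16}{c_1\mu\,(n+1)}.\tag{11}
$$

For the lower bound, take the span of the first $n+1$ sine modes on $0<t<10(n+1)$. On this span $\chi\ge\chi_0-14\zeta(3)\pi^2/100>1$, and min–max applies.

For the upper bound, put $\ell=8/(c_1\Delta_n)$, so that $\Delta_nw\ge8$ for $t>\ell$. Let $C_\ell$ be the restriction of $C$ to $(0,\ell)$, which has trace $\ell$. From $0\le C\le4$ we get $C\le2C_\ell+8\cdot1_{t>\ell}$, hence $\Delta_nw-\chi\ge\mu-2C_\ell$. The left side has $n+1$ nonpositive eigenvalues, so $(n+1)\mu\le2\ell$.

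## 4. The nodes accumulate at points independent of the coupling

Equation (10) can be solved whether or not $\Delta$ is a pole. For $\mathrm{Re}\,\Delta>0$, and also for $\Delta=0$, the Lax–Milgram lemma gives $\|(L+\Delta w)^{-1}\|\le1/\mu$. All the eigenfunctions are thus values of a single function, bounded and analytic in the right half-plane:

$$
g_\Delta=(L+\Delta w)^{-1}e^{-t/2},\qquad\sigma_n=e^{t/2}g_{\Delta_n}.\tag{12}
$$

We expand it about $\Delta=0$. The symbol of $L$ is

$$
L(\nu)=\psi(\tfrac32+i\nu)+\psi(-\tfrac12-i\nu)-2\psi(1).
$$

It is analytic with bounded derivative in $|\mathrm{Im}\,\nu|\le\frac14$. So there is $\delta_0\in(0,\frac14]$ such that $\mathrm{Re}\,L(\nu+i\delta)\ge1$ for $0\le\delta\le\delta_0$. Since $L(\nu+i\delta)$ is the symbol of $e^{\delta t}Le^{-\delta t}$, solving the conjugated equation and using uniqueness gives

$$
\|e^{\delta t}L^{-1}h\|\le\|e^{\delta t}h\|,\qquad 0\le\delta\le\delta_0 .
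$$

Define $h_0=L^{-1}e^{-t/2}$ and $h_j=L^{-1}wh_{j-1}$. The function $wh_{N-1}$ contains $N$ factors of $w$. Lower $\delta$ by $\delta_0/N$ at each factor, and use $we^{-\delta_0t/N}\le cN$. This gives $\|wh_{N-1}\|\le(cN)^N$. Applying $L+\Delta w$ verifies the expansion

$$
g_\Delta=\sum_{j<N}(-\Delta)^jh_j+(-\Delta)^N(L+\Delta w)^{-1}wh_{N-1}.\tag{13}
$$

Its remainder has norm at most $(cN|\Delta|)^N$, for all $N\ge1$ and all $\mathrm{Re}\,\Delta>0$. The leading term $h_0$ does not involve the coupling.

To find $h_0$ we use a Wiener–Hopf theorem of Kwaśnicki [11]. (For the fixed-coupling equation with cutoffs see also [12].) Let $\varphi$ be a complete Bernstein function, as it is in (3), and let $\lambda>0$. The theorem states that $\varphi(-\partial_t^2)F=\varphi(\lambda^2)F$ on $t>0$, with $F=0$ for $t<0$, has a solution

$$
F(t)=\sin(\lambda t+\theta)-G(t).\tag{14}
$$

Here $0\le\theta<\pi/2$, the function $G$ is bounded and completely monotone, and the Laplace transform of $F$ is

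$$
\tilde F(s)=\frac{\lambda}{\lambda^2+s^2}\exp\left[\frac1\pi\int_0^\infty\frac{s\,d\nu}{s^2+\nu^2}\log\frac{\varphi'(\lambda^2)(\lambda^2-\nu^2)}{\varphi(\lambda^2)-\varphi(\nu^2)}\right].
$$

We take $\lambda=\nu_0\simeq0.6375$, the positive zero of $\chi(\nu)$, so that $\chi F=0$ on $t>0$. By (3),

$$
\frac{\varphi(z)-\varphi(\nu_0^2)}{z-\nu_0^2}=\sum_{k\ge0}\frac{2a_k}{(a_k^2+\nu_0^2)(a_k^2+z)}=c\prod_{k\ge1}\frac{1+z/\kappa_k^2}{1+z/a_{k-1}^2}.
$$

The product follows by factorizing the partial sums, whose zeros interlace their poles, and passing to the limit. The number $\kappa_k\in(a_{k-1},a_k)$ solves $\chi(i\kappa)=0$, that is,

$$
\pi\tan\pi\kappa=2\psi(\kappa+\tfrac12)-2\psi(1).
$$

The integral in $\tilde F$ turns each factor $1+\nu^2/a^2$ into $1+s/a$, and the residue at $s=i\nu_0$ determines the phase:

$$
\tilde F(s)=\frac{c}{s^2+\nu_0^2}\prod_{k\ge1}\frac{1+s/a_{k-1}}{1+s/\kappa_k},\qquad
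\theta=\sum_{k\ge1}\Big(\arctan\frac{\nu_0}{a_{k-1}}-\arctan\frac{\nu_0}{\kappa_k}\Big).\tag{15}
$$

By interlacing, the modulus of the product is at most $|1+2s|$ for $\mathrm{Re}\,s>0$. Thus $\tilde F(1+i\nu)=O(1/|\nu|)$, and $e^{-t}F$ is in the form domain of $L$. Division by $e^t$, as in (10), now gives

$$
\sigma_*\equiv e^{t/2}h_0=\frac rR\,\frac{F(t)}{\tilde F(1/2)}.\tag{16}
$$

The zeros of $F$ can be read off from (14). Since $\tilde F(s)>0$ for $s>0$, we have $F(0+)\ge0$, so $G(0+)\le\sin\theta<1$. The poles in (15) show that $G$ is a positive combination of the exponentials $e^{-\kappa_kt}$. Hence $0<G<e^{-\kappa_1t}$.

Where the sine is nonpositive, $F<0$. On each positive arch of the sine, $F$ is strictly concave and is positive at the crest. It therefore has one zero with $t>0$ on the first arch and two on each later arch, all simple. They satisfy

$$
\nu_0t_k+\theta=k\pi+(-1)^k\arcsin G(t_k),\qquad r_k^*=Re^{-t_k/2}.\tag{17}
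$$

By (13), the function $\rho=(g_\Delta-h_0+\Delta h_1)/\Delta^2$ is bounded in $L^2$ and solves $(L+\Delta w)\rho=wh_1$. The operator $L-P_1$ is a multiplier of order zero. So (6) bounds $\rho$ in $C^2$ on compact subsets of $t>0$, uniformly for $0<\Delta\le\Delta_0$. By (9), no node approaches $t=0$. Since the $t_k$ are simple zeros, the $k$-th node of $\sigma_n$ is at

$$
t_{n,k}=t_k+\frac{h_1(t_k)}{h_0'(t_k)}\,\Delta_n+O(\Delta_n^2).\tag{18}
$$

Together with (11), this proves (B).

The first five $\kappa_k$ are approximately $1.14$, $2.23$, $3.27$, $4.29$ and $5.31$. They contribute $0.63$ to $\theta$. For the rest, $k+0.3<\kappa_k<k+0.5$, which places the remaining sum between $0.09$ and $0.12$. Thus $t_1\simeq3.8$, and

$$
r_1^*\simeq0.15\,R,\qquad r_{k+1}^*/r_k^*\to e^{-\pi/2\nu_0}\simeq0.085 .
$$

The accumulation points are set by the infrared radius alone. The scale $\Lambda_{QCD}$, the number of flavors and the freezing of the coupling enter only the corrections in (18).

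## 5. Charm suppresses the subleading poles by a power of $\Delta_n$

Dipole factorization [13] gives

$$
F_2^{cc}=\frac{3e_c^2Q^2}{8\pi^3}\int_0^\infty\Phi\,\sigma\,dt,
$$

$$
\Phi=r^2\int_0^1dz\,\Big\{(z^2+\bar z^2)\,q^2K_1^2(qr)+(m_c^2+4Q^2z^2\bar z^2)K_0^2(qr)\Big\},
$$

where $\bar z=1-z$ and $q^2=m_c^2+z\bar zQ^2$. At small $r$ one has $\Phi=\frac23+O(t^2e^{-t})$. The contribution of the constant $\frac23$ is fixed by the normalization $B=1$, and the function $v=(\Phi-\frac23)e^{t/2}$ is square integrable. Therefore

$$
F_2^{(n)}=\frac{3e_c^2Q^2}{8\pi^3}\,\mathcal F(\Delta_n,Q),\qquad
\mathcal F(\Delta,Q)=\frac23+\int_0^\infty v\,g_\Delta\,dt .\tag{19}
$$

The function $\mathcal F$ is bounded and analytic in $\mathrm{Re}\,\Delta>0$. By (13) it has an expansion in powers of $\Delta$ whose $N$-th remainder is at most $\|v\|(cN|\Delta|)^N$.

Suppose all the coefficients of this expansion vanished. Choosing $N$ to be the integer part of $1/(ec|\Delta|)$ would give

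$$
|\mathcal F|\le\mathrm{const}\cdot\exp\big[-1/(ec|\Delta|)\big]
$$

throughout the half-plane. As a function of $1/\Delta$, $\mathcal F$ would be analytic and bounded in a half-plane and would decay exponentially along its boundary. By Carlson's theorem [14], such a function is identically zero. But $\|g_\Delta\|\le1/(c_1\Delta)$ for $\Delta>0$, so $\mathcal F\to\frac23$ as $\Delta\to+\infty$.

There is consequently a first nonzero coefficient, and this gives the power law in (C). In particular, at any given $Q^2$ only finitely many $F_2^{(n)}$ vanish. The leading term is positive because $\Phi>0$ and $\sigma_0>0$.

We have $p\ge1$ exactly at the zeros of

$$
\mathcal F(0,Q)=\int_0^\infty\Phi\,\sigma_*\,dt .
$$

This function is analytic for $Q>0$, and by (16) it does not depend on the coupling.

To see that it has infinitely many zeros, put $u=Qr$. The bound $y^2K_i^2(y)\le ce^{-y}$ gives $\Phi\le c/(1+u^2)$, uniformly in $m_c/Q$. As $Q\to\infty$ at fixed $u$, $\Phi$ tends to its massless form $\Phi_0(u)$. Dominated convergence and (14) then give

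$$
\tilde F(\tfrac12)\,QR\;\mathcal F(0,Q)=\mathrm{Im}\big[e^{i\theta}(QR)^{2i\nu_0}I\big]+o(1).
$$

With $\gamma=\frac12-i\nu_0$, the constant $I$ is the familiar Mellin transform of the photon wave function squared:

$$
I=2\int_0^\infty u^{2\gamma-1}\Phi_0\,du
=\frac{4^\gamma\,\Gamma^4(1+\gamma)\,\Gamma^2(1-\gamma)}{\Gamma(2+2\gamma)\,\Gamma(2-2\gamma)}\;\frac{2+3\gamma(1-\gamma)}{\gamma\,(3-2\gamma)} .
$$

Since $2+3\gamma(1-\gamma)=\frac{11}4+3\nu_0^2$, we have $I\ne0$. Hence $\mathcal F(0,Q)$ changes sign along a sequence $Q_k\to\infty$ with

$$
Q_{k+1}^2/Q_k^2\to e^{\pi/\nu_0}\simeq138 .
$$

Its zeros are isolated by analyticity. This completes the proof of (C).

The suppression also holds for the sum over poles. The evolution operator $\bar\alpha\chi$ is self-adjoint in the scalar product $\langle f,h\rangle_w=\int wfh\,dt$. An initial condition $f_{\rm in}$ of finite norm excites the $n$-th pole with amplitude $A_n=\langle f_{\rm in},f_n\rangle_w/\|f_n\|_w^2$.

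The normalization $B=1$ reads $\langle\bar\alpha e^{-t/2},f_n\rangle_w=1$. Bessel's inequality therefore gives $\sum_n\|f_n\|_w^{-2}\le\int_0^\infty\bar\alpha e^{-t}dt$. Combining this with Bessel's inequality for $f_{\rm in}$ and the Cauchy–Schwarz inequality,

$$
\sum_n|A_n|\le\mathcal A\equiv\|f_{\rm in}\|_w\Big(\int_0^\infty\bar\alpha\,e^{-t}dt\Big)^{1/2}.
$$

The lowest order of (13) now yields, for every $N\ge1$ and $\xi\ge0$,

$$
\Big|\sum_{n\ge N}A_n\,\mathcal F(\Delta_n,Q)\,e^{\Delta_n\xi}\Big|
\le\mathcal A\,\Big[\,|\mathcal F(0,Q)|+\frac{\|v\|\,\|wh_0\|}{\mu}\,\Delta_N\Big]\,e^{\Delta_N\xi}.\tag{20}
$$

At $Q=Q_k$ the first term in the bracket vanishes, so the whole tail gains a factor $\Delta_N=O(1/N)$ for any target. This is the exact form, for Eq. (1), of the decoupling proposed in [2]. How small the first few poles are at HERA remains a numerical question, and (20) does not include the spectrum at $\Delta\le0$.

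The proof of the power law used only that $\Phi$ approaches a nonzero constant with $v\in L^2$. It therefore applies to any sum over massive flavors and to the slope $dF_2/d\log Q^2$. At any given $Q^2$, only finitely many poles can drop out of these observables as well.
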